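# Sliding the location of the maximum: persistence of fractional Brownian motion and of its integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** Molchan and Khokhlov conjectured that integrated fractional Brownian motion has persistence exponent $\theta(H)=H(1-H)$. We prove that $\min(H,1-H)-\theta(H)$ is of exact order $H^{5/2}(1-H)^{3/2}$. The conjectured value is therefore too small near $H=0$ and too large near $H=1$. The proof adapts the sliding-window argument of Samorodnitsky and Shen for the location of a supremum. We also prove that, for every $H\in(0,1)$, the persistence probabilities of fractional Brownian motion and of its integral are asymptotic to pure powers, with a power-saving error.

## 1. Introduction

Let $B_H$ be fractional Brownian motion with Hurst index $H\in(0,1)$, and let $I_H(t)=\int_0^tB_H(s)\,ds$. It is known that
$$P\Big(\sup_{[0,T]}B_H\le1\Big)=T^{-(1-H)+o(1)},\qquad P\Big(\sup_{[0,T]}I_H\le1\Big)=T^{-\theta(H)+o(1)} .$$
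The first formula is Molchan's theorem [M99]. The second defines $\theta(H)$.

### The exponent $\theta(H)$

Sinai [Si] proved $\theta(1/2)=1/4$. In 2004 Molchan and Khokhlov [MK] conjectured that $\theta(H)=H(1-H)$; see also the survey [AS]. The best previous results are the following.

- Molchan [M18] proved $\frac12\min(H,1-H)\le\theta(H)\le\min(H,1-H)$ and $\theta(H)\le\max\big(\frac14,\sqrt{(1-H^2)/12}\big)$. He also proved $\theta(1-H)\le\theta(H)$ for $H\le\frac12$.
- Aurzada and Kilian [AK] proved that $\theta$ is continuous and that $\theta(H)\sim\min(H,1-H)$ at both endpoints, in agreement with the conjecture.
- Molchan [M25] studied arbitrary orders of integration. He obtained monotonicity in the order and a duality between $H$ and $1-H$. These facts speak against the conjecture, since its symmetry would force the exponent to be constant over an interval of orders.

**Theorem 1.** There are absolute constants $0<c<C$ such that, for all $H\in(0,1)$,
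$$c\,H^{5/2}(1-H)^{3/2}\le\min(H,1-H)-\theta(H)\le C\,H^{5/2}(1-H)^{3/2}.$$

The conjecture says that the middle quantity equals $\min(H,1-H)^2$. So it is false at both ends, in opposite directions: for all sufficiently small $H>0$,
$$\theta(1-H)<H(1-H)<\theta(H).$$
I have not consulted the full text of [M25], and claim no priority for the bare assertion that the conjecture fails. What is new is the two-sided estimate, which gives the sign and exact order of the failure at both ends. The exact value of $\theta(H)$ for $H\ne\frac12$ remains unknown.

### Sharp asymptotics

The factor $T^{o(1)}$ in Molchan's theorem was reduced to powers of $\log T$ in [Au]; see also [AGP]. Mönch [Mö] recently obtained the sharp asymptotic $c_HT^{H-1}$ in the rough range $H<\frac12$. The next theorem covers every $H$, gives a rate, and applies to $I_H$ as well.

**Theorem 2.** For every $H\in(0,1)$ there are $c_H,c_H',\delta_H>0$ such that, as $T\to\infty$,
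$$P\Big(\sup_{[0,T]}B_H\le1\Big)=c_HT^{H-1}\big(1+O(T^{-\delta_H})\big),$$
$$P\Big(\sup_{[0,T]}I_H\le1\Big)=c_H'T^{-\theta(H)}\big(1+O(T^{-\delta_H})\big).$$

### Method

Samorodnitsky and Shen [SS] compare the location of the supremum over nested windows. By stationarity, shortening a window at the left has the same effect in law as shortening it at the right. Aurzada and Helmer [AH] used their argument to study persistence on manifolds.

We apply this idea to a running average that starts at the left end of the window. Moving that end now changes the function being maximised. The result is an exact identity for the location of the maximum with an extra bulk term (Lemma 8), and this term determines the gap in Theorem 1. Without the bulk term, the identity is a relative of those in [M99] and [AGP].

For Theorem 2 we show that the conditioned process decorrelates across scales. We use the Helffer–Sjöstrand formula [HS] with exponential weights, in the manner of Combes and Thomas [CT].

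## 2. Gaussian tools

All processes are centred, continuous and jointly Gaussian. A *barrier event* is an event $\mathcal E=\{X\le h\text{ on }I\}$ of positive probability, where $I$ is an interval and $h$ is continuous. We use Slepian's inequality, the Sudakov–Fernique inequality, Gaussian concentration, and the following facts.

**(G1)** If $X$ has nonnegative covariances, any two barrier events are positively correlated. This follows from Slepian's inequality.

**(G2)** (Hargé [Ha].) For a centred vector $V$ jointly Gaussian with $X$ and a convex function $g\ge0$,
$$E\big[g(V-E[V\mid\mathcal E])\mid\mathcal E\big]\le Eg(V).$$
Hargé's theorem covers conditioning on any convex set in finite dimensions. It passes to $\mathcal E$ by exhausting a dense subset of $I$.

**(G3)** If $\operatorname{Cov}(V,X(t))\ge0$ for all $t\in I$, then $E[V\mid\mathcal E]\le0$. Indeed, regression on $V$ shows that $P(\mathcal E\mid V=v)$ is nonincreasing in $v$.

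**(G4)** Let $Y$ be standard normal, $k(t)=\operatorname{Cov}(Y,X(t))$ and $\mu=E[-Y\mid\mathcal E]$. For all real $x$,
$$e^{\mu x-x^2/2}\le\frac{P(X\le h+xk\text{ on }I)}{P(\mathcal E)}\le e^{\mu x},\qquad\text{and}\qquad\mu^2\le2\log\frac1{P(\mathcal E)}.$$
By Cameron–Martin the ratio equals $e^{-x^2/2}E[e^{-xY}\mid\mathcal E]$, so Jensen's inequality and (G2) give the first claim. The second follows from $e^{\mu^2}\le E[e^{-\mu Y}\mid\mathcal E]\le e^{\mu^2/2}/P(\mathcal E)$.

The next lemma lets us move a barrier at a cost that does not depend on the length of the interval.

**Lemma 3.** Let $X$ be a process on $[t_0,\infty)$ with correlation function $R$, and let $D\ge2$. Suppose there is a continuous, strictly increasing, unbounded function $g$ such that, for $s\le t$ and $d=g(t)-g(s)$,
$$D^{-1}e^{-d}\le R(s,t)\le De^{-d},\qquad1-R(s,t)\le Dd.\tag{1}$$
Put $Y=X(t_0)/\|X(t_0)\|_2$, $k(t)=\operatorname{Cov}(Y,X(t))$ and $\mathcal E_x=\{X\le xk\text{ on }[t_0,L]\}$.

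Let $N=\sup_i|V_i|$ for a countable Gaussian family with $EN\le D$ and $|\operatorname{Cov}(V_i,X(t))|\le Dk(t)$ for all $t\ge t_0$. Then for $M>0$,
$$P(\mathcal E_{-M})\ge cP(\mathcal E_0),\qquad E\big[(1+N)^2;\mathcal E_{M(1+N)}\big]\le CP(\mathcal E_0),$$
where $c,C>0$ depend only on $D$ and $M$.

*Proof.* Let $\mu_x=E[-Y\mid\mathcal E_x]$. We first bound $\mu_0$. For this we may normalise $X$ to have unit variance. Define $t_n$ by $g(t_n)=g(t_0)+n\log(2D^2)$. By (1),
$$R(t_n,t)\le\tfrac12R(t_{n+1},t)\qquad(t\ge t_{n+1}).$$
Also, (1) implies $R\ge e^{-D'd}$ for some $D'=D'(D)$. Slepian comparison with an Ornstein–Uhlenbeck process gives $P(X\le0\text{ on }[t_n,t_{n+1}])\ge c_1(D)>0$.

Let $\mathcal D_n=\{X\le0\text{ on }[t_n,L]\}$, the whole space if $t_n>L$. Let $m_n=E[-X(t_n)\mid\mathcal D_n]$. Conditionally on $\mathcal D_{n+1}$:

- the mean of $-X(t_n)$ is at most $m_{n+1}/2$, by (G3) applied to $\frac12X(t_{n+1})-X(t_n)$;
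- its variance is at most $1$, by (G2);
- the event $\mathcal D_n$ has probability at least $c_1$, by (G1).

Cauchy–Schwarz gives $m_n\le m_{n+1}/2+c_1^{-1/2}$. Since $m_n=0$ for large $n$, we obtain $0\le\mu_0=m_0\le2c_1^{-1/2}$. Now (G4) gives the first assertion, and also $P(\mathcal E_x)\le e^{\mu_0x}P(\mathcal E_0)$.

Let $x>0$. Applying (G4) at $\mathcal E_x$ gives $P(\mathcal E_0)\le e^{-\mu_xx}P(\mathcal E_x)$, so $\mu_x\le\mu_0$. By (G3) applied to $DY\pm V_i$, we have $|E[V_i\mid\mathcal E_x]|\le D\mu_0$. Hence, for $\lambda>0$, (G2) and Gaussian concentration give
$$E[e^{\lambda N}\mid\mathcal E_x]\le e^{\lambda D\mu_0}Ee^{\lambda N}\le C(D,\lambda).$$
Splitting according to $n-1\le1+N<n$ bounds the expectation in the lemma by
$$C(D,\lambda)P(\mathcal E_0)\sum_{n\ge2}n^2e^{\mu_0Mn-\lambda(n-2)}.$$
Take $\lambda=2Mc_1^{-1/2}+1$. ∎

## 3. Running averages of fractional Brownian motion

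For $K\in(0,1)$ and $\beta\in(0,1]$ define
$$A(t)=\beta t^{-\beta}\int_0^t(t-s)^{\beta-1}B(s)\,ds,\qquad Z(u)=e^{-Ku}A(e^u).$$
Here $B=B_K/\varsigma$, with $\varsigma$ chosen so that $\operatorname{Var}A(1)=1$. For $\beta=0$ put $A=B=B_K$. The process $Z$ is stationary. Let $\rho$ be its correlation function and $\hat\rho(\lambda)=\int\rho(t)e^{-i\lambda t}dt$.

For $\beta=0$ the correlation function is
$$r(t)=\cosh Kt-\tfrac12\big(2\sinh(|t|/2)\big)^{2K}.$$
It is positive and is $O(e^{-\min(K,1-K)|t|})$. For $\beta>0$, the process $\varsigma Z$ is the convolution of the $\beta=0$ process with
$$w(v)=\beta(1-e^{-v})^{\beta-1}e^{-(1+K)v},\qquad v>0.$$
So $\rho$ is also positive and has the same decay.

**Lemma 4.** Up to a positive constant factor,
$$\hat\rho(\lambda)=\frac{\cosh\pi\lambda}{(\sin^2\pi K+\sinh^2\pi\lambda)\,\Gamma(1+K+\beta+i\lambda)\,\Gamma(1+K+\beta-i\lambda)}.\tag{2}$$
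In particular, for $H\le\frac12$ the parameters $(K,\beta)=(H,1)$ and $(1-H,2H)$ give the same law of $Z$.

The last statement is the duality of [M25]. It is also a form of Jost's transformation formula [Jo].

*Proof.* For $\operatorname{Re}z>K$, a beta integral gives
$$\int_0^\infty e^{-zt}r(t)\,dt=\frac z{z^2-K^2}-\frac{\Gamma(2K+1)\Gamma(z-K)}{2\Gamma(z+K+1)}.$$
Continue analytically to $z=i\lambda$, take twice the real part, and use the reflection formula. This gives
$$\hat r(\lambda)=\frac{\pi\Gamma(2K+1)}{|\Gamma(1+K+i\lambda)|^2}\operatorname{Re}\frac1{\sin\pi(K-i\lambda)},$$
which is (2) for $\beta=0$. For $\beta>0$, multiply by $|\hat w|^2$, where
$$\hat w(\lambda)=\frac{\Gamma(1+\beta)\Gamma(1+K+i\lambda)}{\Gamma(1+K+\beta+i\lambda)}.\qquad∎$$

**Until the end of Section 5** we assume $\frac12\le K<1$ and $0<\beta\le1$, and write $\varepsilon=1-K$. Constants $c,C$, and those implicit in $\asymp$, are absolute unless a subscript says otherwise.

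**Lemma 5.** The function $\rho$ is nonincreasing on $[0,\infty)$, the function $\log\rho$ is $3\varepsilon$-Lipschitz on $\mathbb R$, and
$$e^{-\varepsilon(|t|+6)}\le\rho(t)\le e^{-\varepsilon(|t|-6)}.$$
Moreover $\varsigma\ge c$.

*Proof.* Let $t>0$ and $x=e^{-t}$. Then $r(t)=e^{-\varepsilon t}\bar\kappa(x)$, where $\bar\kappa(x)$ is the average over $(0,x)$ of
$$\kappa(y)=K\big(y^{2K-1}+(1-y)^{2K-1}\big)\in[K,4^\varepsilon K].$$
Therefore
$$|(\log r)'+\varepsilon|=|\kappa(x)/\bar\kappa(x)-1|\le4^\varepsilon-1\le2\varepsilon.$$
Also $r$ is nonincreasing in $t$, because
$$\frac{2x^{K+1}}K\frac{dr}{dx}=x^{2K}-1+(1-x)^{2K}+2x(1-x)^{2K-1}\ge x^2-1+(1-x)^2+2x(1-x)=0.$$

Let $U,U'$ be independent with density proportional to $w$, and let $\xi=U-U'$. Then $\rho(t)=Er(t+\xi)/Er(\xi)$, which gives the Lipschitz bound. Since $w$ is decreasing, $\xi$ has a symmetric unimodal density. A convolution of symmetric unimodal functions is symmetric unimodal, so $\rho$ is nonincreasing on $[0,\infty)$.

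Since $w(v)e^{3v/2}$ is nonincreasing, $Ee^U\le3$ and $Ee^{|\xi|}\le9$. By Jensen's inequality,
$$9^{-\varepsilon}\le\frac{Er(t+\xi)}{Ke^{-\varepsilon|t|}}\le36^\varepsilon.$$
The bounds on $\rho$ follow because $324<e^6$. Finally $\varsigma^2=(\int w)^2Er(\xi)$ and $\int w\ge1/(1+\beta)$. ∎

Put
$$p(L)=P(Z\le0\text{ on }[0,L]).$$
By (G1), $p(L+L')\ge p(L)p(L')$. Since $\rho(t)\ge e^{-3|t|/2}$, Slepian's inequality gives $p(1)\ge c$. Hence $p(L+1)\asymp p(L)$, and $\vartheta=-\lim L^{-1}\log p(L)$ exists in $[0,\infty)$. Theorem 1 will follow from:

**Proposition 6.** If $\varepsilon\le\beta\le1$, then $\varepsilon-\vartheta\asymp\beta\varepsilon^{3/2}$.

We need two applications of Lemma 3. Fix $b=12$. The process $W(t)=Z(t)-\rho(t)Z(0)$ is independent of $Z(0)$. Define
$$N=\sup_{u\le0}e^{Ku}\max\Big(|Z(u)|,\frac{|Z(u+1)-Z(u)|}{\sqrt\varepsilon}\Big),\qquad\omega=\frac1{\sqrt\varepsilon}\sup_{[0,2b]}|W|,$$
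and let $\Psi(\ell)=P(W\le0\text{ on }[b,\ell])$.

**Lemma 7.** Let $M>0$, $L\ge0$ and $\ell\ge b$.

(a) We have $P(Z\le-\rho\text{ on }[0,L])\ge cp(L)$ and
$$E\big[(1+N)^2;\,Z\le M(1+N)\rho\text{ on }[0,L]\big]\le C_Mp(L).$$
The same bound holds with $N$ replaced by $|Z(-s)|$, uniformly in $s\ge0$.

(b) We have $P(W\le-\sqrt\varepsilon\rho\text{ on }[b,\ell])\ge c\Psi(\ell)$ and
$$E\big[(1+\omega)^2;\,W\le M\omega\sqrt\varepsilon\rho\text{ on }[b,\ell]\big]\le C_M\Psi(\ell).$$

*Proof.* By Lemma 5,
$$\|W(t)-W(s)\|_2^2\le\|Z(t)-Z(s)\|_2^2\le6\varepsilon|t-s|.\tag{3}$$
By Sudakov–Fernique comparison with Brownian motion, $Z$ and $W$ have expected oscillation at most $C\sqrt\varepsilon$ on intervals of length $2b$. Since $W(0)=0$, this gives $E\omega\le C$. Summing over unit intervals gives $EN\le C$.

(a) Condition (1) holds for $Z$ with $g(t)=\varepsilon t$, and $k=\rho$. For $u\le0\le t$ we have $\rho(t-u)\le\rho(t)$ and $|\rho(t-u-1)-\rho(t-u)|\le C\varepsilon\rho(t)$. So Lemma 3 applies.

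(b) Let $v(t)=\min(1,\varepsilon t)$. For $b\le s\le t$, Lemma 5 gives
$$e^{-6\varepsilon s}\le\frac{\rho(s)\rho(t)}{\rho(t-s)}\le e^{-\varepsilon s/2}.$$
Therefore
$$\operatorname{Cov}(W(s),W(t))=\rho(t-s)-\rho(s)\rho(t)\asymp v(s)e^{-\varepsilon(t-s)}.$$
So the correlation $R$ of $W$ on $[b,\infty)$ satisfies the first part of (1) with $g(t)=\varepsilon t+\frac12\log v(t)$. By (3),
$$1-R(s,t)\le\frac{2\|W(t)-W(s)\|_2^2}{\|W(t)\|_2^2}\le\frac{C\varepsilon(t-s)}{v(t)}.$$
Since $g'\ge\varepsilon/(2v)$, the second part of (1) holds too.

Here $k(t)\asymp\sqrt\varepsilon\rho(t)$. For $s\in[0,2b]$, the Lipschitz bound on $\log\rho$ gives $|\operatorname{Cov}(W(s),W(t))|\le C\varepsilon\rho(t)$. So Lemma 3 applies to the family $W(s)/\sqrt\varepsilon$. ∎

## 4. The sliding identity

Let $\eta\in(0,1)$ be an absolute constant, to be chosen in Lemma 9. We keep the maximum away from the origin with the penalty
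$$\varphi(t)=\eta\,(1-t)_+^2/t.$$
It is $C^1$ and nonincreasing, vanishes for $t\ge1$, and satisfies $|\varphi'(t)|=\eta(t^{-2}-1)_+$ and $\varphi(t)\ge\eta(1/t-2)$. For $T\ge1$ let
$$F_T=\max_{0<t\le T}\big(A(t)-\varphi(t)\big),$$
and let $\tau_T$ be the leftmost location of this maximum.

**Lemma 8.** For $T\ge1$ we have $EF_T-EF_1=\int_1^TJ(t)\,dt$, where
$$J(t)=E|\varphi'(\tau_t)|-\beta E\big[A(\tau_t)/\tau_t\big].$$

*Proof.* We slide the left end of the window. For $0\le u\le T-1$ and $u<v\le T$ put
$$A(u,v)=\beta(v-u)^{-\beta}\int_u^v(v-s)^{\beta-1}B(s)\,ds,\qquad\Phi(u,v)=A(u,v)-\varphi(v-u).$$
Let $m(u)=\max_v\Phi(u,v)$, with leftmost maximiser $v_u$. Direct differentiation gives
$$\partial_u\Phi(u,v)=\beta\,\frac{A(u,v)-B(u)}{v-u}-|\varphi'(v-u)|.$$

Let $\|B\|=\sup_{[0,T]}|B|$, so that $|A(u,v)|\le\|B\|$. Comparison with $v=u+1$ shows that $v_u-u\ge d:=(2+2\|B\|/\eta)^{-1}$. On the set $v-u\ge d/2$ we have $|\partial_u\Phi|\le4\|B\|/d+4/d^2$. Thus $m$ is Lipschitz, with an integrable Lipschitz constant.

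The function $m-\Phi(\cdot,v_u)$ is nonnegative near $u$ and vanishes at $u$. Hence $m'(u)=\partial_u\Phi(u,v_u)$ for almost every $u$.

By stationarity of increments,
$$\big(m(u)-B(u),\ v_u-u,\ A(u,v_u)-B(u)\big)\overset d=\big(F_{T-u},\ \tau_{T-u},\ A(\tau_{T-u})\big).$$
So $Em(u)=EF_{T-u}$ and $E\,\partial_u\Phi(u,v_u)=-J(T-u)$. Integrate over $u\in[0,T-1]$. ∎

The variable $F_T$ is nondecreasing in $T$. Also $0=EA(1)\le EF_T\le E\sup_{[0,T]}B\le CT^K$, by self-similarity, Sudakov–Fernique and $\varsigma\ge c$. Lemma 8 therefore has two consequences.

**(J1)** $J(e^L)\ge0$ for almost every $L\ge0$.

**(J2)** Every unit interval in $[0,\infty)$ contains an $L$ with $J(e^L)\le Ce^{-\varepsilon L}$.

## 5. Proof of Theorem 1

Let $L\ge3b$, $T=e^L$, $\tau=\tau_T$ and $\sigma=\log\tau$. Put
$$\Delta(\ell)=p(\ell-b)-p(\ell),\qquad S(L)=\sum_je^{-\varepsilon j}\Delta(L-j).$$
Throughout this section $j$ runs over the multiples of $b$ in $[0,L-2b]$. We estimate each term of $J$.

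**Lemma 9.** The absolute constant $\eta$ can be chosen so that:

1. $E|\varphi'(\tau)|\ge cp(L)$.
2. $E|\varphi'(\tau)|+E[A(\tau)^-/\tau]\le Cp(L)$.
3. $E[A(\tau)^+/\tau]\ge c\sqrt\varepsilon\,S(L)$.
4. If $\varepsilon\le1/100$, then $E[A(\tau)^+/\tau]\le C\sqrt\varepsilon\,\big(p(L)+S(L)\big)+Ce^{-\varepsilon L}$.

*Proof.* Since $\varphi$ is nonincreasing and vanishes on $[1,\infty)$,
$$A(t)\le A(\tau)\qquad\text{for }\min(\tau,1)\le t\le T.\tag{4}$$

**Part 1.** Let $\mathcal E=\{Z(u)\le-\rho(u+1)\text{ for }-1\le u\le L\}$. By Lemma 7(a), $P(\mathcal E)\ge cp(L+1)$. On $\mathcal E$, Lemma 5 gives $A\le-c_0$ on $[1/e,T]$, where $c_0=e^{-4}$.

For $t_1<1/e$, the last sentence of Lemma 7(a) gives $E[|A(t_1)|;\mathcal E]\le C\sqrt{t_1}\,p(L+1)$. Choose an absolute $t_1$ so small that
$$P\big(\mathcal E,\ |A(t_1)|<c_0/2\big)\ge P(\mathcal E)/2,$$
and set $\eta=c_0t_1/2$. On this event $A(t_1)-\varphi(t_1)>-c_0$. Hence $\tau<1/e$ and $|\varphi'(\tau)|\ge\eta$.

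**Part 2.** Both integrands vanish outside $\mathcal G=\{\tau\le1\}\cup\{A(\tau)<0\}$. On $\mathcal G$ we have $A(\tau)\le N$ and $A(\tau)-\varphi(\tau)\ge A(1)\ge-N$. Together with (4), this shows that on $\mathcal G$,
$$|A(\tau)|\le N,\qquad1/\tau\le C(1+N),\qquad Z(u)\le Ne^{-Ku}\le e^3N\rho(u)\quad(0\le u\le L).\tag{5}$$
Both integrands are thus at most $C(1+N)^2$, and Lemma 7(a) applies.

**An estimate for $\Delta$.** For $\ell\ge2b$ let
$$\mathcal H_M(\ell)=\big\{|Z(0)|\le M\omega\sqrt\varepsilon,\ \ W\le M\omega\sqrt\varepsilon\rho\text{ on }[b,\ell]\big\}.$$
The variable $Z(0)$ is standard normal and independent of $W$. So Lemma 7(b) gives
$$E[1+\omega;\mathcal H_M(\ell)]\le C_M\sqrt\varepsilon\,\Psi(\ell),\tag{6}$$
$$P\big(\sqrt\varepsilon/2\le Z(0)\le\sqrt\varepsilon,\ Z\le0\text{ on }[b,\ell]\big)\ge c\sqrt\varepsilon\,\Psi(\ell).\tag{7}$$

By stationarity, $\Delta(\ell)$ is the probability of the event $\{\max_{[0,b]}Z>0,\ Z\le0\text{ on }[b,\ell]\}$. This event contains the one in (7). On it, $Z$ has a zero in $[0,b]$, so $|Z(0)|\le\omega\sqrt\varepsilon/\rho(b)$. Also $W\le|Z(0)|\rho$ on $[b,\ell]$. The event is therefore contained in $\mathcal H_C(\ell)$, and
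$$\Delta(\ell)\asymp\sqrt\varepsilon\,\Psi(\ell).\tag{8}$$

**Part 3.** The events
$$\mathcal G_j=\big\{\sqrt\varepsilon/2\le Z(j)\le\sqrt\varepsilon,\ Z\le0\text{ on }[j+b,L]\big\}$$
are disjoint. By (7) and (8), $P(\mathcal G_j)\ge c\Delta(L-j)$. On $\mathcal G_j$, (4) gives $A(\tau)\ge\frac12\sqrt\varepsilon\,e^{Kj}>0$, which forces $\tau<e^{j+b}$. Thus $A(\tau)/\tau\ge c\sqrt\varepsilon\,e^{-\varepsilon j}$ on $\mathcal G_j$. Sum over $j$.

**Part 4.** We have $A(\tau)^+/\tau=e^{-\varepsilon\sigma}Z(\sigma)^+$. If $\sigma\le L-1$, then (4) gives $Z(\sigma+1)\le e^{-K}Z(\sigma)$. Since $1-e^{-K}>1/3$,
$$Z(\sigma)^+\le3|Z(\sigma+1)-Z(\sigma)|.\tag{9}$$
We split according to the location $\sigma$.

*The range $\sigma\le0$.* Here (9) gives $A(\tau)^+\le3\sqrt\varepsilon N$. By (5) and Lemma 7(a), the contribution is at most $C\sqrt\varepsilon\,p(L)$.

*The range $\sigma\ge L-2b$.* The contribution is at most $Ce^{-\varepsilon L}E\sup_{[0,2b]}|Z|\le Ce^{-\varepsilon L}$.

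*The range $\sigma\in[j,j+b]$, with $Z(\sigma)>0$.* Replace $Z$ by $Z(j+\cdot)$, and define $W$ and $\omega$ from the shifted process. Put $s=\sigma-j$ and $\ell=L-j$. By (9) and Lemma 5,
$$0<Z(s)\le6\omega\sqrt\varepsilon+9\varepsilon|Z(0)|,\qquad\rho(b)|Z(0)|\le Z(s)+\omega\sqrt\varepsilon.$$
Since $\varepsilon\le1/100$, we have $\rho(b)\ge e^{-0.18}$. It follows that $|Z(0)|$ and $Z(s)$ are both at most $10\omega\sqrt\varepsilon$. For $u\in[b,\ell]$, (4) now gives
$$W(u)\le Z(s)e^{-K(u-s)}+|Z(0)|\rho(u)\le C\omega\sqrt\varepsilon\rho(u).$$
So $\mathcal H_C(\ell)$ occurs. By (6) and (8), this range contributes at most
$$Ce^{-\varepsilon j}\varepsilon\Psi(L-j)\le C\sqrt\varepsilon\,e^{-\varepsilon j}\Delta(L-j).$$
The intervals $[j,j+b]$ cover $[0,L-2b]$, so summing over $j$ completes the proof. ∎

*Proof of Proposition 6.* Put
$$\psi(L)=e^{\varepsilon L}p(L),\qquad G(L)=1+\varepsilon\int_0^L\psi.$$
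Then $L^{-1}\log\psi(L)\to\varepsilon-\vartheta$. With $n=\lfloor L/b\rfloor-1$, summation by parts gives
$$e^{\varepsilon L}\big(p(L)+S(L)\big)=(e^{\varepsilon b}-1)\sum_{i=1}^{n-1}\psi(L-ib)+e^{\varepsilon b}\psi(L-nb).$$
We have $\psi(x)\asymp\psi(y)$ for $|x-y|\le3b$, and $\psi\asymp1$ on $[0,3b]$. Hence
$$e^{\varepsilon L}\big(p(L)+S(L)\big)\asymp G(L).\tag{10}$$

*Lower bound.* By (J1) and parts 2 and 3 of Lemma 9, $\beta\sqrt\varepsilon\,S(L)\le Cp(L)$ for almost every $L\ge3b$. Since $\beta\sqrt\varepsilon\le1$, (10) gives $\psi\ge c\beta\sqrt\varepsilon\,G$ there. Thus $G'\ge c\beta\varepsilon^{3/2}G$. So $G$, and with it $\psi$, grows at exponential rate at least $c\beta\varepsilon^{3/2}$.

*Upper bound.* If $\varepsilon>1/100$, then $\varepsilon-\vartheta\le\varepsilon\le C\beta\varepsilon^{3/2}$, because $\beta\ge\varepsilon$. Otherwise, take $L\ge3b$ as in (J2). By the definition of $J$,
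$$E|\varphi'(\tau)|\le Ce^{-\varepsilon L}+\beta E[A(\tau)^+/\tau].$$
Parts 1 and 4 of Lemma 9, together with (10), give
$$\psi(L)\le C+C\beta\sqrt\varepsilon\,G(L).$$
This extends to every $L\ge3b+1$, by using a point of $[L-1,L]$ supplied by (J2). So $G'\le C+C\beta\varepsilon^{3/2}G$. By Gronwall's inequality, $G$ and $\psi$ grow at exponential rate at most $C\beta\varepsilon^{3/2}$. ∎

*Proof of Theorem 1.* Take $(K,\beta)=(H,1)$ if $H\ge\frac12$, and $(K,\beta)=(1-H,2H)$ otherwise. In both cases $\varepsilon=\min(H,1-H)\le\beta\le1$. By Lemma 4, the process $e^{-(1+H)u}I_H(e^u)$ has the law of a positive multiple of $Z$. Therefore (G1) and Lemma 7(a) give
$$P\Big(\sup_{[0,1]}I_H\le1\Big)\,p(L)\le P\Big(\sup_{[0,e^L]}I_H\le1\Big)\le C_H\,p(L).$$
The first factor is positive, so $\theta(H)=\vartheta$. By Proposition 6, $\min(H,1-H)-\theta(H)$ is of order $(1-H)^{3/2}$ for $H\ge\frac12$, and of order $H^{5/2}$ for $H<\frac12$. ∎

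## 6. Proof of Theorem 2

Fix $H\in(0,1)$. Constants may now depend on $H$. Let $X$ be $B_H$ or $I_H$, with self-similarity index $\alpha=H$ or $\alpha=1+H$. Normalise it so that $\operatorname{Var}X(1)=1$, which only rescales $T$. Then $Z(u)=e^{-\alpha u}X(e^u)$ is the process of Section 3 with $K=H$ and $\beta\in\{0,1\}$.

The function (2) is holomorphic and has no zeros in the strip $|\operatorname{Im}\lambda|<\min(H,1-H)$. Its logarithmic derivative is bounded in each smaller strip, because $\Gamma'(z)/\Gamma(z)=\log z+O(1/|z|)$ in the right half-plane. So we can fix $0<a<\min(H,1-H)$ with
$$|\hat\rho(\lambda+ia)-\hat\rho(\lambda)|\le\tfrac12\hat\rho(\lambda)\qquad(\lambda\in\mathbb R).\tag{11}$$

**Lemma 10.** Let $\mathcal E$ be a barrier event for $Z$, and let $\chi$ be bounded and $\Lambda$-Lipschitz. Let
$$f=\chi\Big(\sup_{I_1}(Z-h_1)\Big),\qquad g=\chi\Big(\sup_{I_2}(Z-h_2)\Big),$$
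where $I_1\subset(-\infty,u_1]$ and $I_2\subset[u_2,\infty)$ are intervals, the $h_i$ are continuous, and the suprema are almost surely finite. Then
$$|\operatorname{Cov}(f,g\mid\mathcal E)|\le5\Lambda^2e^{-a(u_2-u_1)}.$$

*Proof.* By exhausting a dense set, it suffices to treat finitely many distinct times $t_1,\dots,t_n$. Their covariance matrix $\Sigma$ is invertible because $\hat\rho>0$. After mollifying, we may assume that $f$ and $g$ are smooth, depend on the same coordinates as before, and satisfy $\|\nabla f\|_1,\|\nabla g\|_1\le\Lambda$.

The conditioned law is a total variation limit of probability measures $\nu\propto e^{-\mathcal U(x)}dx$ with
$$\mathcal U(x)=\tfrac12x\cdot\Sigma^{-1}x+\sum_iV_i(x_i),$$
where each $V_i$ is smooth and convex and $V_i''$ has compact support. To see this, take large multiples of such a function that vanishes exactly on the allowed half-line. So it suffices to treat $\nu$.

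The Helffer–Sjöstrand formula [HS] provides $v\in H^1(\nu;\mathbb R^n)$ such that $\operatorname{Cov}_\nu(f,g)=\nu(v\cdot\nabla g)$ and
$$\sum_i\nu(\nabla v_i\cdot\nabla y_i)+\nu(y\cdot\mathcal U''v)=\nu(y\cdot\nabla f)\qquad\text{for all }y\in H^1(\nu;\mathbb R^n).$$
Here $v=\nabla\phi$, where $\phi$ solves $-\sum_i\partial_i^2\phi+\nabla\mathcal U\cdot\nabla\phi=f-\nu(f)$.

Let $D=\operatorname{diag}(e^{at_i})$ and take $y=D^2v$. The gradient terms and the terms containing $V_i''$ are nonnegative. Hence
$$\nu(D^2v\cdot\Sigma^{-1}v)\le\nu(Dv\cdot D\nabla f)\le\Lambda e^{au_1}\nu(\|Dv\|_\infty).\tag{12}$$

The matrix $\Sigma_a=D\Sigma D^{-1}$ has entries $e^{a(t_i-t_j)}\rho(t_i-t_j)$, and $e^{at}\rho(t)$ has Fourier transform $\hat\rho(\lambda+ia)$. Write $|z|_\Sigma^2=z\cdot\Sigma z$. Fourier inversion, (11) and Cauchy–Schwarz give
$$|x\cdot(\Sigma_a-\Sigma)z|\le\tfrac12|x|_\Sigma|z|_\Sigma\qquad(x,z\in\mathbb R^n).$$
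Taking $x=z$ gives $z\cdot\Sigma_az\ge\frac12|z|_\Sigma^2$. Taking $x$ to be a coordinate vector gives $\|\Sigma_az\|_\infty\le\frac32|z|_\Sigma$. For $z=D\Sigma^{-1}v$ we have $\Sigma_az=Dv$, and so
$$D^2v\cdot\Sigma^{-1}v=z\cdot\Sigma_az\ge\tfrac29\|Dv\|_\infty^2.$$
With (12) and Jensen's inequality, this yields $\nu(\|Dv\|_\infty)\le\frac92\Lambda e^{au_1}$. Finally, $|v\cdot\nabla g|\le\Lambda e^{-au_2}\|Dv\|_\infty$. ∎

Define
$$\mathcal E(x,\ell)=\{Z(u)\le xe^{-\alpha u}\text{ for all }u\le\ell\},\qquad q(\ell)=P(\mathcal E(1,\ell))=P\Big(\sup_{[0,e^\ell]}X\le1\Big).$$
By stationarity, $P(\mathcal E(e^{-\alpha s},\ell))=q(\ell+s)$.

Since $\rho>0$, regression on $Z(0)$ shows that $P(Z\le0\text{ on }[0,1])>0$. So (G1) gives $q(\ell+1)\ge cq(\ell)$. As $q(\ell)\to1$ when $\ell\to-\infty$, it follows that $q(L)\ge e^{-CL}$ for $L\ge1$.

Let $L$ be large. Put $\gamma=\min(\alpha/2,a/6)$ and $\delta=e^{-\gamma L}$.

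**Step 1: raising the barrier by $\delta$.** We claim that, uniformly for $x\in[e^{-\alpha},1]$ and $\ell\in[L,L+1]$,
$$P\big(Z(u)\le xe^{-\alpha u}+\delta\text{ for all }u\le\ell\big)\le(1+C\delta L^{3/2})\,P(\mathcal E(x,\ell)).\tag{13}$$

Let $P_0=P(Z(u)\le xe^{-\alpha u}\text{ on }[-L,\ell])$. Then $P_0\ge P(\mathcal E(x,\ell))\ge e^{-CL}$, and
$$P_0-P(\mathcal E(x,\ell))\le P\Big(\sup_{[0,e^{-L}]}X>x\Big)\le C\exp(-ce^{2\alpha L}).$$
Let $Y$ be $\sum_{i\in\mathbb Z,\,|i|\le L+1}Z(i)$, normalised to unit variance. Then $\operatorname{Cov}(Y,Z(u))\ge c/L$ on $[-L,\ell]$. By (G4), the left side of (13) is at most
$$P_0\exp\Big(C\delta L\sqrt{2\log(1/P_0)}\Big).$$
This proves (13).

**Step 2: decoupling the two ends.** Fix $s,t\in[0,1]$ and put $x=e^{-\alpha s}$. Let $\chi(y)=\min(1,(1-y/\delta)_+)$ and $\mathcal E=\mathcal E(1,L)$. Define
$$f=\chi\Big(\sup_{u\le L/2}\big(Z(u)-xe^{-\alpha u}\big)\Big),\qquad g=\chi\Big(\sup_{L\le u\le L+t}\big(Z(u)-e^{-\alpha u}\big)\Big).$$

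The variables $f1_{\mathcal E}$, $g1_{\mathcal E}$ and $fg1_{\mathcal E}$ are at least the indicators of $\mathcal E(x,L)$, $\mathcal E(1,L+t)$ and $\mathcal E(x,L+t)$, respectively. Since $e^{-\alpha u}\le\delta$ for $u\ge L/2$, each is at most the indicator of the same event with its barrier raised by $\delta$. By (13), their expectations equal
$$q(L+s),\qquad q(L+t),\qquad q(L+s+t),$$
up to factors $1+O(\delta L^{3/2})$.

Lemma 10 gives $|\operatorname{Cov}(f,g\mid\mathcal E)|\le5\delta^{-2}e^{-aL/2}\le5\delta$. Both conditional means are at least $q(L+1)/q(L)\ge c$. Writing $Q=\log q$, we conclude that
$$\big|Q(L+s+t)-Q(L+s)-Q(L+t)+Q(L)\big|\le Ce^{-\gamma L/2}\qquad(s,t\in[0,1]).\tag{14}$$

**Step 3: summation.** By (14), $Q(L+t)-Q(L)$ converges as $L\to\infty$ to a limit $d(t)$, with error $O(e^{-\gamma L/2})$ uniformly in $t\in[0,1]$. The function $d$ is additive and nonincreasing, so $d(t)=-\theta t$ for some $\theta\ge0$.

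The increments of $Q(L)+\theta L$ over subintervals of $[L,L+1]$ are therefore $O(e^{-\gamma L/2})$. Hence this function converges to a finite limit at the same rate. That is, for some $c_*>0$,
$$q(L)=c_*e^{-\theta L}\big(1+O(e^{-\gamma L/2})\big).$$
For $X=B_H$, Molchan's theorem [M99] identifies $\theta=1-H$. For $X=I_H$, we have $\theta=\theta(H)$ by definition. Setting $T=e^L$ proves Theorem 2. ∎

## References

[Au] F. Aurzada, On the one-sided exit problem for fractional Brownian motion, *Electron. Commun. Probab.* 16 (2011), 392–404.

[AGP] F. Aurzada, N. Guillotin-Plantard, F. Pène, Persistence probabilities for stationary increment processes, *Stochastic Process. Appl.* 128 (2018), 1750–1771.

[AH] F. Aurzada, M. Helmer, Persistence probabilities of fractional Lévy fields indexed by hyperbolic space and other Riemannian manifolds, arXiv:2608.17463.

[AK] F. Aurzada, M. Kilian, Asymptotics of the persistence exponent of integrated fractional Brownian motion and fractionally integrated Brownian motion, *Teor. Veroyatn. Primen.* 67 (2022), 100–114.

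[AS] F. Aurzada, T. Simon, Persistence probabilities and exponents, in *Lévy Matters V*, Lecture Notes in Math. 2149 (2015), 183–224.

[CT] J.-M. Combes, L. Thomas, Asymptotic behaviour of eigenfunctions for multiparticle Schrödinger operators, *Comm. Math. Phys.* 34 (1973), 251–270.

[Ha] G. Hargé, A convex/log-concave correlation inequality for Gaussian measure and an application to abstract Wiener spaces, *Probab. Theory Related Fields* 130 (2004), 415–440.

[HS] B. Helffer, J. Sjöstrand, On the correlation for Kac-like models in the convex case, *J. Stat. Phys.* 74 (1994), 349–409.

[Jo] C. Jost, Transformation formulas for fractional Brownian motion, *Stochastic Process. Appl.* 116 (2006), 1341–1357.

[M99] G. Molchan, Maximum of a fractional Brownian motion: probabilities of small values, *Comm. Math. Phys.* 205 (1999), 97–111.

[M18] G. Molchan, Integrated fractional Brownian motion: persistence probabilities and their estimates, arXiv:1806.04949.

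[M25] G. Molchan, Persistence probabilities for fractionally integrated fractional Brownian noise, arXiv:2509.10265.

[MK] G. Molchan, A. Khokhlov, Small values of the maximum for the integral of fractional Brownian motion, *J. Stat. Phys.* 114 (2004), 923–945.

[Mö] C. Mönch, Local structure at the maximum and sharp persistence asymptotics of rough fractional Brownian motion, arXiv:2607.21374.

[SS] G. Samorodnitsky, Y. Shen, Is the location of the supremum of a stationary process nearly uniformly distributed?, *Ann. Probab.* 41 (2013), 3494–3517.

[Si] Ya. G. Sinai, Distribution of some functionals of the integral of a random walk, *Theoret. Math. Phys.* 90 (1992), 219–241.
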